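# A ring of spikes: full stability, the thin annulus, and criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a ring of $N$ spikes for the Schnakenberg model in a disk or an annulus $b<|x|<1$. We work with the reduced equations of Kolokolnikov and Ward and allow every radial, angular and amplitude perturbation. For each $N\ge9$ we prove that there is a unique critical inner radius $b_c(N)$, at which only the mode $\lfloor N/2\rfloor$ degenerates. For $N\le8$ no inner radius is excluded. For a thin annulus we show that $N\log(1/b_c)\to2\pi^2/\log(1/\Lambda)=8.8563\ldots$, where $\Lambda$ is Halphen's constant, and we compute the next term. The zigzag bifurcation at $b_c(N)$ is supercritical for every even $N\ge10$. In a disk, angular motion raises the feed-rate threshold of the odd rings. For even rings we find the value of $\varepsilon$ at which the feed-rate bifurcation changes from supercritical to subcritical.

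## 1. Introduction

This paper determines when a ring of spikes is stable, and how it loses stability, for the Schnakenberg model

$$u_t=\varepsilon^2\Delta u-u+u^2v,\qquad 0=\Delta v+A-\frac{u^2v}{\varepsilon^2\ell},\qquad \ell=\log\varepsilon^{-1}. \tag{1}$$

The boundary conditions are Neumann. The domain $\Omega$ is the annulus $b<|x|<1$, or the unit disk when $b=0$.

Wei and Winter [2] related the stability of $N$ spikes to a Green's functional. The ring radius in a disk appears in [3, 4]. For neutral systems of charges on prescribed circles, equal angular spacing is known to minimize the Neumann energy [5].

The closest work is that of Kolokolnikov and Ward [1]. They computed the large-eigenvalue threshold of a ring. They also computed its small eigenvalues, under the assumption that each spike stays on its own ray. From numerical values they identified $\lfloor N/2\rfloor$ as the dominant mode, found that a disk supports at most eight spikes on a ring, and tabulated $b_c(N)$ for $N\le20$. Among the problems they left open are the thin-annulus asymptotics and an analytical description of criticality.

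We remove the restriction to rays, solve the first of these problems, and solve the second for even $N$. Our results are as follows.

* The stability region is determined exactly for all $N$, $b$, $\varepsilon$ and $A$. The uniqueness of $b_c(N)$ and the identity of the critical mode are proved for every $N\geq9$.
* As $N\to\infty$,
$$\log\frac1{b_c(N)}=\frac{W_*}{N}+\frac{W_2}{N^3}+O(N^{-5}),\qquad W_*\approx8.8563,\quad W_2\approx\begin{cases}181.9,&N\text{ even},\\191.7,&N\text{ odd}.\end{cases}$$
* The bifurcation at $b_c(N)$ is supercritical for all even $N\ge10$.
* In a disk, the feed-rate bifurcation of a 6-ring is subcritical for $\ell>3.23$. That of an 8-ring is supercritical for $3.80<\ell<4.8\times10^3$ (endpoints rounded) and subcritical beyond.

As in [1], the object of study is the reduced system for the spike positions and strengths. Its derivation from (1) is by formal asymptotics, and our theorems are exact statements about the reduced system. The decimal values we obtain are evaluations of explicit formulas.

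In §2 we recall the reduced system, and in §3 we linearize it. Small eigenvalues are treated in §4, the thin annulus in §5, and criticality in §6. We close with a discussion in §7. The appendices contain the Green's function computations and the comparison of modes.

## 2. Reduced energy and ring radius

Let $G$ be the Neumann Green's function, with regular part $H=G+\frac1{2\pi}\log|x-x'|$. Put $G_{kj}=G(x_k,x_j)$ for $k\ne j$ and $G_{kk}=\frac{\ell}{2\pi}+H(x_k,x_k)$. Let $w$ be the ground state of $\Delta w-w+w^2=0$. The reduced system of [1, §2] for the positions $x_k$ and strengths $S_k$ is

$$\dot x_k=-\frac{2\varepsilon^2\ell}{\int w^2}S_k\sum_jS_j\nabla G_{kj},\qquad \frac{\int w^2}{\ell S_k}=T-\sum_jS_jG_{kj},\qquad \sum_kS_k=|\Omega|A, \tag{2}$$

where $\nabla$ acts on the first argument of $G$ or $H$. Define

$$s_k=\frac{NS_k}{|\Omega|A},\qquad A_0=\frac{N}{\ell|\Omega|}\Big(2\pi\int w^2\Big)^{1/2},\qquad \tau=\ell\,\frac{A_0^2}{A^2},$$

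$$\mathcal E=\pi\sum_{j,k}s_js_kG_{kj}+\tau\sum_k\log s_k. \tag{3}$$

The algebraic equations in (2) say that $\mathcal E$ is stationary in $s$ subject to $\sum s_k=N$. After rescaling time, the differential equations are $\dot x_k=-\nabla_{x_k}\mathcal E$.

**Ring equilibrium.** A ring has $x_k=Re^{2\pi ik/N}$ and $s_k=1$. Put

$$\rho=b/R,\qquad p=R^N,\qquad q=\rho^N,\qquad \omega=\frac{2R^2}{N(1-b^2)}.$$

For $n>0$ let $X=p^{2n}$, $Y=q^{2n}$, and

$$f_\pm(n)=\frac{X+Y\pm2XY}{1-XY},\qquad f_0(n)=\frac{X-Y}{1-XY}.$$

The equation for the radius ([1]; see also Appendix A) is

$$F:=\frac{R^2-b^2}{1-b^2}-\frac12+\frac1{2N}+\sum_{j\ge1}f_0(j)=0. \tag{4}$$

Substitute $b=R\rho$. Then $F$ is strictly increasing in $R$ and strictly decreasing in $\rho$. For fixed $b$ it changes sign on $b<R<1$, so the root $R(b)$ is unique. Differentiating (4) shows that $R'(b)$ and $\rho'(b)$ have the same sign, and $R\rho=b$ forces this sign to be positive. We have shown the following.

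**Lemma 2.1.** *The ring radius is unique. The quantities $p$, $q$ and $\omega$ are continuous on $0\le b<1$ and have positive derivatives on $0<b<1$. Moreover $\omega\to\infty$ as $b\to1$.*

## 3. Linearization and large eigenvalues

We decompose perturbations into discrete Fourier modes, as Havelock did for rings of vortices [6]. Write

$$x_k=R\exp\Big(\frac{2\pi ik+a_k+ic_k}{N}\Big),\qquad s_k=1+\sigma_k.$$

The mode $m=0$ consists of the neutral rotation and a dilation. The dilation is stable, with stiffness

$$Q_0=\omega+2\sum_{j\ge1}j\,\frac{p^{2j}+q^{2j}}{1-(pq)^{2j}}\ge\omega .$$

For $1\le m\le M:=\lfloor N/2\rfloor$ put

$$\xi=\frac mN,\qquad \delta=\frac12-\xi,\qquad \mu=\frac{\xi(1-\xi)}2=\frac18-\frac{\delta^2}2,\qquad d=\sum_{j\ge1}jf_+(j).$$

Appendix A shows that the Hessian of $\mathcal E$ on mode $m$ is $N$ times the form

$$\mathcal H_m=Q_m(a,c)+2\sigma(B_aa+B_cc)+(\ell-\tau+\Upsilon_m)\sigma^2, \tag{5}$$

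where $Q_m=Q_{aa}a^2+2Q_{ac}ac+Q_{cc}c^2$. With sums over $n\in\xi+\mathbb Z$ and each $f$ evaluated at $|n|$, the coefficients are

$$\begin{aligned}
Q_{aa}&=\omega+d-\mu+\tfrac12\sum|n|f_-, & Q_{cc}&=\mu-d+\tfrac12\sum|n|f_+, & Q_{ac}&=\tfrac12\sum nf_0,\\
B_a&=\tfrac1{2N}+\tfrac12\sum f_0, & B_c&=\delta+\tfrac12\sum\operatorname{sgn}(n)f_+, & \Upsilon_m&=\log R+T_m+\sum\frac{f_+}{2|n|}.
\end{aligned} \tag{6}$$

Here $T_m=-\sum_{l=1}^{N-1}\cos(2\pi l\xi)\log\big(2\sin\frac{\pi l}N\big)$.

By [1, §3], the large eigenvalues are stable when $\ell-\tau+\Upsilon_m>0$ for all $m$. We call the ring *stable* if this holds and all eigenvalues of (2), except the rotational one, are negative.

Eliminating $\sigma$ from (5) shows that the small eigenvalues are negative multiples of those of $Q_m-BB^T/(\ell-\tau+\Upsilon_m)$, where $B=(B_a,B_c)^T$. This gives the following criterion.

**Result 3.1.** *The ring is stable if and only if every $\mathcal H_m$, $1\le m\le M$, is positive definite. Equivalently, every $Q_m$ is positive definite and $\tau<\ell+\Theta$, where*

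$$\Theta=\min_m\Theta_m,\qquad \Theta_m=\Upsilon_m-\frac{B_a^2}{Q_{aa}}-\frac{(B_c-Q_{ac}B_a/Q_{aa})^2}{Q_{cc}-Q_{ac}^2/Q_{aa}}. \tag{7}$$

The analysis of [1] corresponds to $c=0$, which omits the last term of (7). That term vanishes for $m=N/2$, since then $Q_{ac}=B_c=0$.

## 4. Small eigenvalues

Our first task is to decide when $Q_m$ is positive definite. The following inequality controls the angular coupling.

**Lemma 4.1.** *For all $N$, $m$ and $b$ we have $Q_{cc}\ge\mu+|Q_{ac}|$.*

**Proof.** For $0\le t<1$ and $0<\xi<1$, the weighted AM–GM inequality gives

$$\sum_{k\ge0}(k+\xi)t^{k+\xi}=\frac{t^\xi\,(\xi+(1-\xi)t)}{(1-t)^2}\ge\frac{t}{(1-t)^2}=\sum_{k\ge1}kt^k. \tag{8}$$

Let $E_+=(X+XY)/(1-XY)$ and $E_-=(Y+XY)/(1-XY)$, so that $E_\pm=\frac12(f_+\pm f_0)$. Each is a sum of functions $t^n$ with positive coefficients. By (6),

$$Q_{cc}\pm Q_{ac}-\mu=\sum_{k\ge0}\Big[(k+\xi)E_\pm(k+\xi)-kE_\pm(k)\Big]+\sum_{k\ge0}\Big[(k+1-\xi)E_\mp(k+1-\xi)-kE_\mp(k)\Big],$$

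where $kE_\pm(k)$ is read as zero for $k=0$. Both sums are nonnegative by (8). ∎

It follows that $Q_m$ is positive definite exactly when

$$\Delta_m:=Q_{aa}-Q_{ac}^2/Q_{cc}=\min_{|c|\le1}Q_m(1,c)$$

is positive. The restriction $|c|\le1$ is the essential consequence of Lemma 4.1.

**Lemma 4.2.** *We have $\Delta_m\ge\omega-\mu$, and $\partial_b\Delta_m\ge\partial_b\omega>0$ for $0<b<1$.*

**Proof.** Put $g=1+c\operatorname{sgn}n$ and $h=1-c\operatorname{sgn}n$. Then

$$Q_m(1,c)=\omega+(d-\mu)(1-c^2)+\sum_n\frac{|n|}2P_n,\qquad P_n=\frac{Xg^2+Yh^2-2XYgh}{1-XY}. \tag{9}$$

Direct differentiation gives

$$\partial_XP_n=\frac{(g-Yh)^2}{(1-XY)^2},\qquad \partial_YP_n=\frac{(h-Xg)^2}{(1-XY)^2}.$$

So $P_n$ is nonnegative and nondecreasing in $p$ and $q$, and the same is true of $d$. Since $1-c^2\ge0$ at the minimizer, both claims follow from Lemma 2.1. ∎

The value of $Q_{aa}$ at $\xi=\frac12$ will be used repeatedly. It is

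$$Q_*=\omega-\frac18+\frac12\sum_{j\ge1}j\,C_j,\qquad C_j=\frac{p^j+q^j+2(-pq)^j}{1-(pq)^j}. \tag{10}$$

The next lemma is proved in Appendix B.

**Lemma 4.3.** *Suppose that $N\ge9$ and $\omega\le\frac18$. Then*

$$q\le p\le(1+8/N)^{-N/2},\qquad \tfrac12\sum jC_j<0.047,\qquad \Delta_M\le Q_*+\frac{0.22}{N^2},$$

*and $\Delta_M<\Delta_m$ for every $1\le m<M$.*

**The disk.** Let $b=0$, $t=R^2$ and $t_0=(N-1)/(2N)$. Then $\omega=2t/N$, and (4) gives

$$t_0-\frac{t_0^N}{1-t_0^N}\le t\le t_0.$$

For $N\le6$ this yields $\omega>\frac18\geq\mu$, so every $\Delta_m$ is positive.

For $N=7$ and $N=8$ it yields $t>0.425$ and $t>0.436$ respectively. Hence $\omega>\mu$ for $m\le2$. For $m=3$, keep only the term $n=\xi$ of the sum in (9), drop $d$, and minimize over $c$. This gives

$$\Delta_3\ge\omega-\mu\,\frac{1-\xi}{1-\xi+t^3}.$$

The right side exceeds $0.121-0.108$ for $N=7$, and $0.109-0.104$ for $N=8$. Finally, for $N=8$ and $m=4$, we have $Q_*\ge\frac t4-\frac18+\frac{t^4}2>0.002$.

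For $N\ge9$ we have $\omega\le\frac8{81}$ and $p\le2^{-9/2}e^{-1/2}<0.027$. Lemma 4.3 gives

$$\Delta_M\le\frac8{81}-\frac18+\frac{p}{2(1-p)^2}+\frac{0.22}{81}<-0.009 .$$

**The annulus.** For $N\le8$, Lemma 4.2 extends the positivity of every $\Delta_m$ to all $b$.

For $N\ge9$, the function $\Delta_M$ increases strictly from a negative value to $+\infty$. It therefore has exactly one zero $b_c(N)$. At this zero $\omega\le\mu\le\frac18$, so Lemma 4.3 shows that all other $\Delta_m$ are positive there. By Lemma 4.2 they stay positive for $b>b_c(N)$. Together with Result 3.1, this proves the classification.

**Theorem 4.4.** *For $N\ge9$ the equation $\Delta_M=0$ has a unique root $b_c(N)\in(0,1)$, and $M$ is the only degenerate mode there. If $b\le b_c(N)$, the ring is not stable for any $\varepsilon$ or $A$.*

*If $b>b_c(N)$, or if $N\le8$ and $b\in[0,1)$ is arbitrary, the ring is stable if and only if*

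$$\ell+\Theta>0\qquad\text{and}\qquad A>A_s:=A_0\,(1+\Theta/\ell)^{-1/2}. \tag{11}$$

For the disk, formulas (4), (6) and (7) give the following values.

| $N$ | $t=R^2$ | $-\Theta_1$ | $-\Theta_2$ | $-\Theta_3$ | $-\Theta_4$ | $-\Theta$ in [1] |
|---|---|---|---|---|---|---|
| 2 | 0.20578 | 0.57 | | | | 0.565 |
| 3 | 0.30433 | **0.49** | | | | 0.165 |
| 4 | 0.35825 | 0.60 | 0.73 | | | 0.726 |
| 5 | 0.39080 | 0.73 | **0.90** | | | 0.814 |
| 6 | 0.41177 | 0.87 | 1.04 | 1.16 | | 1.157 |
| 7 | 0.42602 | 0.99 | 1.16 | **1.42** | | 1.397 |
| 8 | 0.43619 | 1.10 | 1.27 | 1.80 | 3.80 | 3.796 |

The thresholds of [1] are confirmed for even $N$. For $N=3,5,7$ they are too low: there is an interval of $A$ in which the ring is stable when confined to rays, but unstable otherwise.

## 5. The thin annulus

Put $\eta=1/N$ and $W=N\log(1/b)$, and write $p=e^{-W/2+y}$, $q=e^{-W/2-y}$. Then

$$\omega=\frac{\eta\,e^{2\eta y}}{\sinh\eta W},\qquad C_j=\frac{\cosh jy+(-1)^je^{-jW/2}}{\sinh(jW/2)},$$

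and (4) becomes

$$\frac{e^{2\eta y}-\cosh\eta W}{2\sinh\eta W}+\frac\eta2+\sum_{j\ge1}\frac{\sinh2jy}{\sinh jW}=0.$$

For $W>0$ the left side is analytic near $y=\eta=0$, and it is odd in $(y,\eta)$. By the implicit function theorem, $y$ is an odd analytic function of $\eta$:

$$y=y_1\eta+O(\eta^3),\qquad y_1=\frac{W(W-2)}{4\big(1+2W\sum_j j/\sinh jW\big)}. \tag{12}$$

The mode $M$ has $\delta=0$ for even $N$ and $\delta=\eta/2$ for odd $N$. The quantities $Q_{aa}-\omega$ and $Q_{cc}$ are even in each of $y$ and $\delta$, while $Q_{ac}$ is odd in each. So for either parity $\Delta_M$ is an even analytic function of $\eta$, and $Q_{ac}^2=O(\eta^4)$. Expanding, with $z=e^{-W/2}$,

$$\Delta_M=\Phi(W)+\eta^2\Phi_2(W)+O(\eta^4),\qquad \Phi(W)=\frac1W-\frac18+\sum_{j\ge1}\frac{jz^j}{1-(-z)^j}. \tag{13}$$

For even $N$,

$$\Phi_2=\frac{2y_1}W-\frac W6+\frac{y_1^2}4\sum_{j\ge1}\frac{j^3}{\sinh(jW/2)}. \tag{14}$$

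For odd $N$, the expansion in $\delta$ adds to (14) the term

$$\frac18\Big(1+\sum_{j\text{ odd}}\varphi''(j/2)\Big),\qquad \varphi(n)=\frac{2n}{e^{nW}+1}. \tag{15}$$

The function $\Phi$ decreases from $+\infty$ to $-\frac18$ with $\Phi'<0$, so it has a single zero $W_*$. To identify it, let $K,E,K',E'$ be the complete elliptic integrals with nome $z$, so that $W=2\pi K'/K$. We use Jacobi's series (see [7, Ch. 21–22]):

$$\frac{4K^2}{\pi^2}=1+8\sum_{j\ge1}\frac{jz^j}{1+(-z)^j},\qquad K(K-E)=2\pi^2\sum_{j\ge1}\frac{jz^j}{1-z^{2j}}.$$

These and Legendre's relation $EK'+E'K-KK'=\pi/2$ give

$$\Phi=\frac{K}{2\pi K'}-\frac{K(2E-K)}{2\pi^2}=\frac{K^2\,(2E'-K')}{2\pi^2K'}.$$

Hence $W_*$ is characterized by $K'=2E'$. At this modulus $e^{-\pi K/K'}$ is Halphen's "one-ninth" constant $\Lambda=0.10765391\ldots$ [8, §4.5].

The implicit function theorem applied to (13) produces a zero of $\Delta_M$ near $W_*$. By the uniqueness in Theorem 4.4, this zero corresponds to $b_c(N)$. We have proved the following.

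**Theorem 5.1.** *As $N\to\infty$,*

$$\log\frac1{b_c(N)}=\frac{W_*}N+\frac{W_2}{N^3}+O(N^{-5}),\qquad W_*=\frac{2\pi^2}{\log(1/\Lambda)},\qquad W_2=-\frac{\Phi_2(W_*)}{\Phi'(W_*)}.$$

*In particular, the largest ring that is stable for sufficiently large $\ell$ and $A$ has $N\sim W_*/(1-b)$ spikes as $b\to1$.*

At $W_*\approx8.8563$ we have $y_1\approx15.104$ and $\Phi'\approx-0.018871$. Expression (14) equals $3.432$ and (15) equals $0.185$, which gives the values of $W_2$ in §1. For $N=19$ and $20$ the two-term formula gives $0.610$ and $0.628$. The values tabulated in [1] are $0.607$ and $0.625$.

The constant has a geometric explanation. A zigzag row in a strip and its mirror images form two translates of a rhombic lattice. Lin and Wang [9] found that a half-period of the Green's function on the rhombic torus with modulus $\frac12+ib_1$ degenerates at $b_1\approx0.7$. Bergweiler and Eremenko [10] showed that $\Lambda=e^{-\pi/(2b_1)}$. Thus $W_*=4\pi b_1$.

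## 6. Criticality

Let $N$ be even. When only the mode $N/2$ degenerates, the kernel of the Hessian is one-dimensional modulo rotation. It is invariant under reflection in the real axis and rotation by $4\pi/N$. The Lyapunov–Schmidt reduction therefore takes place among the configurations with these symmetries:

$$a_k=y+(-1)^ka,\qquad c_k=0,\qquad \sigma_k=(-1)^k\sigma. \tag{16}$$

In this section $y$ denotes the mean radial displacement. The energy is even in $(a,\sigma)$, so the reduced function is even in $a$. We denote its quartic coefficient, divided by $N$, by $\mathcal C$.

The Hessian is positive in all other directions. Hence the bifurcating states are stable modulo rotation when $\mathcal C>0$ (supercritical) and unstable when $\mathcal C<0$ (subcritical).

**Varying the inner radius.** Suppose that $A/A_0$ stays above a constant greater than 1 as $\varepsilon\to0$. The implicit function theorem applied to the algebraic equations in (2) gives $s_k=1+O(1/\ell)$. The energy then equals $\mathcal E|_{s=1}+O(1/\ell)$, together with its derivatives in $x$ and $b$. So we first take $\sigma=0$.

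By Appendix A, up to terms that are affine in $y$ and independent of $a$,

$$\begin{aligned}\frac{\mathcal E}N={}&-\frac12\log\cosh\frac a2+\frac{N^2\omega}4e^{2y/N}\cosh\frac{2a}N\\&+\sum_{j\ge1}\frac{(p^je^{jy}+q^je^{-jy})(\cosh ja+(-1)^j)+2(pq)^j(1+(-1)^j\cosh ja)}{2j\,(1-(pq)^j)}.\end{aligned} \tag{17}$$

Let $L=\sum_jj^2f_0(j/2)$. The Taylor expansion of (17) about the ring contains the terms

$$\frac{Q_*}2a^2+\frac{Q_0}2y^2+\Big(\frac\omega N+\frac L4\Big)ya^2+\Big(\frac1{384}+\frac\omega{6N^2}+\frac1{48}\sum_jj^3C_j\Big)a^4.$$

Eliminating $y$ gives

$$32\,\mathcal C=\frac1{12}+\frac{16\,\omega}{3N^2}+\frac23\sum_jj^3C_j-\frac{(4\omega/N+L)^2}{Q_0}.$$

Now let $N\ge10$ and $b=b_c(N)$, so that $Q_*=0$. By Lemma 4.3 and (10), we have $0.078\le\omega\le\frac18$ and $q\le p<0.053$. Also $0\le f_0(j/2)\le\min(C_j,p^j)$. Therefore

$$0\le L\le\frac{p(1+p)}{(1-p)^3}<0.066,\qquad \sum_jj^3C_j\ge L.$$

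Using $Q_0\ge\omega$, we obtain

$$32\,\mathcal C\ge\frac1{12}-\frac{32\,\omega}{3N^2}-\Big(\frac8N-\frac23\Big)L-\frac{L^2}\omega>0.0833-0.0134-0.0088-0.0559>0.$$

The crossing is transversal by Lemma 4.2. Simplicity of the kernel, transversality and $\mathcal C>0$ all persist under the symmetric $O(1/\ell)$ perturbation. We conclude as follows.

**Theorem 6.1.** *Let $N\ge10$ be even. With equal strengths, the ring undergoes a supercritical pitchfork bifurcation at $b_c(N)$. Stable zigzag states exist for $b$ slightly below $b_c(N)$, with*

$$a^2\sim\frac{\partial_bQ_*}{4\,\mathcal C}\,(b_c-b).$$

*For fixed $A/A_0>1$ and small $\varepsilon$, system (2) has a supercritical pitchfork at $b_c(N)+O(1/\ell)$.*

**Varying the feed rate in a disk.** Let $b=0$ and $N\in\{2,4,6,8\}$. By the table in §4, the mode $N/2$ is the first to degenerate as $A$ decreases. This happens at $\tau=\ell+\Theta$. On the configurations (16), up to a constant,

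$$\begin{aligned}\frac{\mathcal E}N={}&\frac{Nt}2e^{2y/N}\Big(\cosh\frac{2a}N+\sigma\sinh\frac{2a}N\Big)-\frac{y+\sigma a}2+\frac{\sigma a}N+\frac{1+\sigma^2}2\Big(\ell+\log\frac{2R}N+\frac yN\Big)\\&+\frac\tau2\log(1-\sigma^2)-\frac{1-\sigma^2}2\log\Big(2(1+pe^y)\cosh\frac a2\Big)-\frac14\sum_\pm(1\pm\sigma)^2\log(1-pe^{y\pm a}).\end{aligned} \tag{18}$$

Let $h_i=\sum_{j\ge1}j^{i-1}p^j$. Then

$$Q_*=\frac{2t}N-\frac18+\frac{h_2}2,\qquad B_a=\frac1{2N}+\frac p{1-p^2}.$$

The kernel is $\sigma=-\chi a$ with $\chi=Q_*/B_a>0$. Along the kernel, the coefficient of $ya^2$ in (18) is

$$\Gamma=\frac{2t}{N^2}+\frac{h_3}4-\Big(\frac{2t}N+h_2\Big)\chi+B_a\chi^2.$$

Collecting the terms in $a^4$, $\sigma a^3$, $\sigma^2a^2$ and $\sigma^4$, and eliminating $y$, we find

$$\mathcal C=\mathcal C_0-\frac{(\ell+\Theta)\chi^4}4,$$

$$\mathcal C_0=\frac1{384}+\frac t{3N^3}+\frac{h_4}{48}-\Big(\frac{2t}{3N^2}+\frac{h_3}6\Big)\chi+\Big(\frac1{16}+\frac{h_2}4\Big)\chi^2-\frac{\Gamma^2}{2Q_0}.$$

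Neither $\mathcal C_0$ nor $\chi$ depends on $\varepsilon$. The crossing is transversal, because the coefficient of $a^2$ in the reduced function has $\tau$-derivative $-N\chi^2/2$. This proves our last result.

**Theorem 6.2.** *For $N=2,4,6,8$ in the disk, put $\ell_*=-\Theta+4\mathcal C_0/\chi^4$. The bifurcation at $A_s$ is supercritical for $-\Theta<\ell<\ell_*$ and subcritical for $\ell>\ell_*$. In particular, it is subcritical for all sufficiently small $\varepsilon$.*

| $N$ | $\chi$ | $\mathcal C_0$ | $-\Theta$ | $\ell_*$ |
|---|---|---|---|---|
| 2 | 0.5246 | $5.5\times10^{-5}$ | 0.566 | 0.569 |
| 4 | 0.5424 | 0.01403 | 0.726 | 1.37 |
| 6 | 0.3427 | 0.00715 | 1.157 | 3.23 |
| 8 | 0.0358 | 0.00196 | 3.797 | $4.8\times10^3$ |

## 7. Discussion

Angular motion does not change the largest stable ring in a disk, which still has eight spikes. It does change the feed-rate thresholds of odd rings. In a thin annulus, a ring can be stable only if the spike spacing exceeds, asymptotically, $2\pi/W_*\approx0.7095$ times the width.

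Theorem 6.2 accounts for the contrast between six and eight spikes reported in [1]. The 8-ring is close to being geometrically unstable, so $\chi$ is small and its critical mode barely changes the strengths. The destabilizing term $\ell\chi^4$ then matters only for extremely small $\varepsilon$. For the 6-ring the change of type occurs at $\varepsilon\approx0.04$, close to the value $0.05$ simulated in [1].

System (2) neglects corrections of relative order $1/\ell$ in the spike core. Finite values of $\ell_*$ are therefore only indicative for the PDE (1).

Two questions remain. The first is the criticality of odd rings, for which the kernel is two-dimensional. The second is whether a stable ring in a sufficiently thin annulus is the global minimizer of the Green's functional.

## Appendix A: Green's function and the Hessian

Let $U(r)=(r^2/2-b^2\log r)/(1-b^2)$. Up to an additive constant, the Fourier series of [1, Appendix B] can be written as

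$$2\pi G=-\log|x-x'|+U(r)+U(r')+\sum_{l\ge1}\frac{(rr')^l+(b^2/rr')^l+b^{2l}\big((r/r')^l+(r'/r)^l\big)}{l(1-b^{2l})}\cos l(\theta-\theta').$$

Write $x_k=e^{\zeta_k}$ and $r_k=|x_k|$. Then $|x_j-x_k|=\sqrt{r_jr_k}\,\big|2\sinh\frac{\zeta_j-\zeta_k}2\big|$. Since $\sum s_k=N$, we have $\mathcal E=\mathcal E_1+\mathcal E_2+\mathcal E_3$ up to a constant, where

$$\mathcal E_1=\sum_k\Big[Ns_k\big(U(r_k)-\tfrac12\log r_k\big)+\tfrac12s_k^2(\ell+\log r_k)+\tau\log s_k\Big],$$

$$\mathcal E_2=-\sum_{j<k}s_js_k\log\Big|2\sinh\frac{\zeta_j-\zeta_k}2\Big|,\qquad \mathcal E_3=\sum_{l\ge1}\frac{|O_l|^2+|I_l|^2+2b^l\operatorname{Re}(O_l\bar I_l)}{2l(1-b^{2l})}.$$

Here $O_l=\sum_ks_kx_k^l$ and $I_l=\sum_ks_k(b/\bar x_k)^l$. On a ring these vanish unless $N$ divides $l$. Differentiating with respect to a dilation once gives (4), and twice gives $Q_0$.

**The mode $m$.** For $m<N/2$ take

$$(a_k,c_k,\sigma_k)=\sqrt2\,\big(a\cos2\pi k\xi,\ -c\sin2\pi k\xi,\ \sigma\cos2\pi k\xi\big).$$

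Shifting the phase by $\pi/2$ gives a second, uncoupled copy of the same form. For $m=N/2$ take $(-1)^k(a,c,\sigma)$. We list the second variations, divided by $N$.

The term $\mathcal E_1$ contributes

$$\omega a^2+2\sigma a\Big(\frac{R^2-b^2}{1-b^2}-\frac12+\frac1N\Big)+(\ell+\log R-\tau)\sigma^2.$$

The term $\mathcal E_2$ contributes $\mu(c^2-a^2)+2\delta\sigma c+T_m\sigma^2$. This follows from the classical sums

$$\sum_{l=1}^{N-1}\frac{\sin^2(\pi lm/N)}{\sin^2(\pi l/N)}=m(N-m),\qquad \sum_{l=1}^{N-1}\cot\frac{\pi l}N\sin\frac{2\pi lm}N=N-2m.$$

In $\mathcal E_3$, consider first $l=jN$. To second order, the real parts of $O_l/(NR^l)$ and $I_l/(N\rho^l)$ are $1\pm j\sigma a+\frac12j^2(a^2-c^2)$. These terms contribute $d(a^2-c^2)+2\sigma a\sum_jf_0(j)$.

Next consider $l\equiv\pm m\pmod N$, and put $n=\pm l/N$. The first variations of $O_l$ and $I_l$ are

$$\frac{NR^l}{\sqrt2}(\sigma+nc+|n|a),\qquad \frac{N\rho^l}{\sqrt2}(\sigma+nc-|n|a).$$

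These terms contribute

$$\sum_{n\in\xi+\mathbb Z}\frac{f_+\,(\sigma+nc)^2+2|n|f_0\,a(\sigma+nc)+n^2f_-\,a^2}{2|n|}.$$

For $m=N/2$ the variations are $NR^l(\sigma+|n|a+i|n|c)$ and $N\rho^l(\sigma-|n|a+i|n|c)$, and they give the same sum. Adding all contributions and using (4) yields (5) and (6).

**Alternating states.** On the configurations (16), fix a spike. The product of the factors $|2\sinh|$ over the other spikes of the same parity is $N/2$. Over the spikes of the opposite parity it is $2\cosh(a/2)$. Hence

$$\frac{\mathcal E_2}N=-\frac{1+\sigma^2}2\log\frac N2-\frac{1-\sigma^2}2\log\Big(2\cosh\frac a2\Big).$$

In $\mathcal E_3$ only $l=jN/2$ contributes, with

$$O_l=\tfrac N2(pe^y)^{j/2}\big[(1+\sigma)e^{ja/2}+(-1)^j(1-\sigma)e^{-ja/2}\big].$$

The formula for $I_l$ is the same with $(p,y,a)$ replaced by $(q,-y,-a)$. Substitution gives (17) and (18).

## Appendix B: Proof of Lemma 4.3

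Write $p=e^{-\alpha}$, $q=e^{-\gamma}$ and $W=\alpha+\gamma$. For the disk $\gamma=W=\infty$, and the terms containing them are absent.

**Bounds on $p$ and $q$.** Suppose that $q>p$. Then $R^2<b$ and $\sum f_0(j)<0$, so (4) gives $b/(1+b)>(N-1)/(2N)$. Thus $b>(N-1)/(N+1)$. Since $R>b$, this implies $\omega>(N-1)^2/(2N^2)>\frac18$, a contradiction.

So $q\le p$, and (4) gives $b\le R^2\le(1+b^2)/2$. The hypothesis on $\omega$ reads $1-b^2\ge16R^2/N$. Together these give $R^2\le(1+8/N)^{-1}$ and $\sinh(W/N)\ge8/N$. For $N\ge9$ we obtain

$$\alpha>2.86,\qquad W>7.2,\qquad \gamma\ge\max(\alpha,3.6).$$

The terms $(-pq)^j$ in (10) have a nonpositive sum. Therefore

$$\tfrac12\sum_jjC_j\le\frac{p(1-p)^{-2}+q(1-q)^{-2}}{2(1-pq)}<0.047. \tag{19}$$

**Image expansion.** Put $x=2\delta$ and $g(n)=ne^{-\beta n}$. With sums over odd $j\ge1$, define

$$\kappa(\beta)=\tfrac14\sum_j\big[g(j-x)+g(j+x)-2g(j)\big]=\frac{\coth\beta\,(\cosh\beta x-1)-x\sinh\beta x}{4\sinh\beta},$$

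$$D(\beta)=\tfrac14\sum_j\big[g(j-x)-g(j+x)\big]=\frac{\coth\beta\,\sinh\beta x-x\cosh\beta x}{4\sinh\beta}.$$

Expanding $(1-XY)^{-1}$ in (6) gives

$$Q_{aa}-Q_*=\frac{\delta^2}2+\sum_{i\ge0}\big[\kappa(\alpha+iW)+\kappa(\gamma+iW)-2\kappa((i+1)W)\big], \tag{20}$$

$$Q_{ac}=\sum_{i\ge0}\big[D(\alpha+iW)-D(\gamma+iW)\big]. \tag{21}$$

Assume for now that $0<x\le\frac23$ and $\beta\ge2.86$. Put $V=\tanh(\beta x/2)$. By concavity, $V/x\ge\frac32\tanh(\beta/3)>1$. We need three estimates.

*(a) Estimate of $D$.* Since $\tanh\beta x\ge x\tanh\beta$, we have $D\ge0$. The inequality $V>x$ is equivalent to $e^{\beta x}>(1+x)/(1-x)$, so termwise differentiation gives $D'<0$. Thus (21) is an alternating series with decreasing terms, and $0\le Q_{ac}\le D(2.86)$. Moreover,

$$4\sinh\beta\,D=\sum_{k\ge0}\frac{\beta^{2k}x^{2k+1}}{(2k+1)!}\,(\beta\coth\beta-2k-1).$$

At $\beta=2.86$ only the first term is positive. Hence $Q_{ac}\le0.108\,\delta$. Since $Q_{cc}\ge\mu\ge\frac5{72}$, we obtain

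$$Q_{ac}^2/Q_{cc}\le0.168\,\delta^2. \tag{22}$$

*(b) Estimate of $\kappa$ for large $\beta$.* The inequality $V>x$ gives $\kappa\ge0$. Differentiating,

$$-2\kappa'(\beta)=\cosh^2\frac{\beta x}2\sum_je^{-\beta j}\Big[2(jV-x)^2-x^2\operatorname{sech}^2\frac{\beta x}2\Big].$$

For $\beta\ge7.2$ we have $V>1.47x$, so $jV-x>0.31V$. Also $x\operatorname{sech}(\beta x/2)\le2V/\beta<0.28V$. Hence $\kappa$ is decreasing on $\beta\ge7.2$. Next,

$$\frac{\kappa}{\delta^2}\le(\coth\beta-x)\,\frac{\cosh\beta x-1}{x^2\sinh\beta},$$

and the last fraction increases with $x$. Treating $x\le\frac12$ and $\frac12\le x\le\frac23$ separately gives $\kappa(7.2)\le0.104\,\delta^2$.

*(c) Estimate of $\kappa$ for $x\le\frac19$.* We have $g''(n)=s(s-2)e^{-s}/n$ with $s=\beta n$. For $s\geq2$, the function $s(s-2)e^{-s}$ has maximum less than $0.159$, attained at $s=2+\sqrt2$, and decreases afterwards. Therefore

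$$\kappa\le\delta^2\sum_j\max_{|n-j|\le1/9}g''(n)\le(0.179+0.006)\,\delta^2<0.19\,\delta^2.$$

Here the two numbers bound the term $j=1$ and the terms $j\ge3$.

**Comparison of modes.** By (b), the brackets in (20) with $i\ge1$ are nonnegative. With (22), this gives

$$\Delta_m\ge Q_*+(0.5-0.208-0.168)\,\delta^2\ge Q_*+0.12\,\delta^2\qquad\text{for }\delta\le\tfrac13. \tag{23}$$

Alternatively, pair $\kappa(\alpha+iW)$ and $\kappa(\gamma+iW)$ with $\kappa(iW)$ for $i\ge1$. Then (b) shows that the sum in (20) is at most $\kappa(\alpha)+\kappa(\gamma)$. The mode $M$ has $\delta=\delta_M\le\frac1{2N}\le\frac1{18}$, so (c) gives

$$\Delta_M\le Q_*+0.88\,\delta_M^2\le Q_*+0.22/N^2. \tag{24}$$

Every other mode has $\delta>0$ and $\delta\ge3\delta_M$. If $\delta\le\frac13$, then (23) and (24) give $\Delta_m>\Delta_M$, since $9\times0.12>0.88$.

If $\delta>\frac13$, then Lemma 4.2 gives $\Delta_m>\omega-\frac18+\frac1{18}$. On the other hand, (19) and (24) give $\Delta_M<\omega-\frac18+0.05$. So $\Delta_m>\Delta_M$ in this case too. ∎

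## References

1. T. Kolokolnikov, M. J. Ward, *A ring of spikes*, arXiv:2202.07482 (2022).
2. J. Wei, M. Winter, Stationary multiple spots for reaction–diffusion systems, *J. Math. Biol.* 57 (2008) 53–89.
3. T. Kolokolnikov, M. S. Titcombe, M. J. Ward, Optimizing the fundamental Neumann eigenvalue for the Laplacian in a domain with small traps, *European J. Appl. Math.* 16 (2005) 161–200.
4. T. Wong, M. J. Ward, *Spot patterns in the 2-D Schnakenberg model with localized heterogeneities*, arXiv:2009.07882 (2020).
5. A. Afanaseva-Grigoreva, E. Prilepkina, *Optimal discrete Neumann energy in a ball and a circular ring*, arXiv:2112.05850 (2021).
6. T. H. Havelock, The stability of motion of rectilinear vortices in ring formation, *Phil. Mag.* 11 (1931) 617–633.
7. E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.
8. S. R. Finch, *Mathematical Constants*, Cambridge University Press, 2003.
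9. C.-S. Lin, C.-L. Wang, Elliptic functions, Green functions and the mean field equations on tori, *Ann. of Math.* 172 (2010) 911–954.
10. W. Bergweiler, A. Eremenko, *Green's function and anti-holomorphic dynamics on a torus*, arXiv:1507.01704 (2015).
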